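\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\KL}{\mathsf D_{\mathsf{KL}}}
\newcommand{\g}{\mathsf g}
\newcommand{\m}{\mathsf m}
\newcommand{\p}{\mathsf p}
\newcommand{\sd}{\mathsf d}
\newcommand{\sH}{\mathsf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\cF}{\mathcal F}
\newcommand{\F}{\mathrm F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Dimension-Free Neural Entropic Transport]{Neural Entropic Optimal Transport and Gromov--Wasserstein Alignment without the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

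\begin{abstract}
Neural estimators of entropic optimal transport (EOT) and entropic Gromov--Wasserstein (EGW) alignment are designed for high-dimensional data. Their known convergence rates, however, carry constants that grow at least exponentially with the dimension, and assume that a nonconvex training problem is solved exactly. We remove both restrictions. For arbitrary distributions on the unit ball and any fixed regularization, a shallow sigmoidal network with $\sqrt n\log n$ neurons, trained by noisy mini-batch gradient descent, estimates the quadratic EOT cost from $n$ samples at the optimal rate $n^{-1/2}$. It estimates the plan in Kullback--Leibler divergence at this rate up to logarithms. The error bounds and the number of gradient steps do not depend on the dimension, and the number of steps is polynomial in $n$. We obtain analogous guarantees for the globally optimal EGW cost. The proofs rest on a dimension-free approximation theorem for EOT potentials, derived from Gaussian isoperimetry, and on a global convergence theorem for annealed Langevin training at finite width.
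\end{abstract}
\maketitle

\section{Introduction}

Optimal transport (OT) and Gromov--Wasserstein (GW) alignment compare probability distributions by searching for a coupling that respects their geometry. In applications the coupling is usually penalized by a Kullback--Leibler (KL) divergence. This gives entropic OT (EOT),
\[
\OT_c^\eps(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\int c\,d\gamma+\eps\KL(\gamma\|\mu\otimes\nu),
\]
and its GW counterpart (EGW). A common way to solve these problems in high dimension is to represent a dual potential by a neural network and to train it on mini-batches.

Wang and Goldfeld \cite{WG} showed that the best shallow network with $k$ neurons, fitted to $n$ samples in dimension $d$, has error at most
\begin{equation}\label{eq:old}
C_d\,(1+\eps^{-O(d)})\,(k^{-1/2}+n^{-1/2}).
\end{equation}
This leaves two questions. First, their weights are calibrated to a constant of order $d^{O(d)}$, so \eqref{eq:old} is uninformative in the dimensions for which the method is intended. Is a dependence on $d$ necessary? Second, \eqref{eq:old} concerns a global optimizer of a nonconvex objective, and the optimization error is left as an open problem in \cite{WG}. Does gradient training find a good network?

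\subsection{Contributions}

We answer both questions. Let $\mu,\nu$ be arbitrary distributions on the unit ball, and train both layers of a sigmoidal network by stochastic gradient descent (SGD) with weight decay and Gaussian noise. Theorem~\ref{thm:eot} bounds the error of the resulting quadratic EOT estimate by
\begin{equation}\label{eq:new}
e^{C/\eps^3}\Big(\frac{\log k}{k}+\frac1{\sqrt n}\Big)
\qquad\text{after } e^{C/\eps^3}n^{C/\eps^2}\text{ steps},
\end{equation}
where $C$ is universal. The bound includes the approximation, estimation and optimization errors. The dimension affects only the cost of one step, and does so linearly. We also bound the error of the learned plan. Theorem~\ref{thm:egw} extends these results to EGW, with the auxiliary alignment matrix learned from the data.

The proof has two main ingredients.

\emph{Approximation.} EOT potentials are logarithms of Laplace transforms. Theorem~\ref{thm:approx} shows that every such function is, to accuracy $\delta$, a mixture of sigmoids of total weight $O(\sqrt{\log(1/\delta)})$, uniformly in the dimension. We bound a Fourier transform by shifting the contour of integration to the nearest point of a set of large Gaussian measure. Gaussian isoperimetry then cancels the quadratic loss in the exponent exactly.

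\emph{Optimization.} Suppose that a smooth convex loss is nearly minimized by a mixture of neurons whose coefficient has $L^1$ norm $B$ and $L^2$ norm $N$. Theorem~\ref{thm:sgd} shows that noisy SGD reaches the Maurey--Barron accuracy $O(B^2/k)$ at every width $k$. The norm $N$ affects only the running time, and only polynomially. The reason is that a neuron with a small outer weight moves freely, and some outer weight can always become small without crossing a high barrier.

These are complexity-theoretic results. The exponent in \eqref{eq:new} is large, and our bound on the running time does not improve on Sinkhorn's algorithm.

\subsection{Related Literature}

Empirical EOT and EGW converge at the parametric rate \cite{Gen19,MNW,ZGMS}; see \cite{GNS} for recent bounds in terms of intrinsic dimension. Rigollet and Stromme \cite{RS} proved dimension-free bounds for the EOT plug-in estimator. We use their bounded-radius normalization and their strong concavity argument. Their estimator is nonparametric, so its analysis involves neither a network nor training. The same is true of the stochastic solvers of \cite{Gen16,MP}, whose representations grow with the iteration count. Neural solvers go back to \cite{Seguy}. The analyses in \cite{WG,Dya} treat approximation and estimation, but not optimization.

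Dimension-free approximation through Fourier representations is due to Barron \cite{Barron}. Mean-field theory gives global convergence results for training at infinite width \cite{MMN,CB}. The quantitative theory of mean-field Langevin dynamics \cite{NWS,Chi} covers finite width with error $O(1/k)$ \cite{Nit25}, but its general time bounds are exponential in the inverse temperature. At accuracy $n^{-1/2}$ they are exponential in a power of $n$. The annealed bilevel method of \cite{WMC} also has an exponential bound. From that work we borrow the ideas of eliminating the outer weights and of cooling in stages.

Polynomial bounds are known when particles are explicitly reinitialized or created \cite{WLLM,DGM}; see also the birth--death dynamics of \cite{RJBV}. Our proof shows that Gaussian noise produces such moves by itself. Kernel-regime analyses such as \cite{Dan} are also polynomial, but the width they require is governed by $N$ rather than $B$. With Theorem~\ref{thm:approx} this would mean $n^{O(1/\eps^2)}$ neurons. The training loss of deep networks under Langevin dynamics is studied in \cite{Tsi}. Our use of a restricted isoperimetric inequality and of approximate stationarity, in place of mixing, follows \cite{ZLC,Bal}.

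\section{Background and Preliminaries}

\subsection{Notation}
Let $\mathcal X\subset\R^{d_x}$ and $\mathcal Y\subset\R^{d_y}$ be the closed Euclidean unit balls, and let $0<\eps\le1$. We write $C$ for universal constants and $K$ for constants bounded by $e^{C/\eps^3}$. Both may change from line to line. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_\F$. The standard Gaussian measure on any Euclidean space is $\g$. For a signed measure, $\|\varrho\|_{\mathsf{TV}}=\sup_{|h|\le1}\int h\,d\varrho$. The empirical measures of two independent i.i.d.\ samples of size $n$ from $\mu$ and $\nu$ are $\hat\mu_n$ and $\hat\nu_n$.

\subsection{Entropic Optimal Transport}
Let $\mathcal C$ consist of the quadratic cost $|x-y|^2$ (when $d_x=d_y$) and the costs
\[
c_{\bA}(x,y)=-4|x|^2|y|^2-32x^\intercal\bA y,\qquad\|\bA\|_\F\le1 .
\]
Embed $\mathcal X$ in a unit sphere by
\[
z(x)=2^{-1/2}\big(x,\ |x|^2,\ \sqrt{2-|x|^2-|x|^4}\big),
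\]
and put $R=46/\eps$. Every $c\in\mathcal C$ satisfies $|c|\le36$ and $c(x,y)/\eps=-z(x)\cdot v(y)+c_0(y)$ for some functions $v,c_0$ with $|v|\le R$. The same holds with the roles of $x$ and $y$ exchanged.

We measure potentials in units of $\eps$. The semi-dual formula (see \cite[Section 2.2]{WG}) then reads
\[
\OT^\eps_c(\mu,\nu)=\eps\sup_f\Big\{\int f\,d\mu-\int\log\Big(\int e^{f(x)-c(x,y)/\eps}d\mu(x)\Big)d\nu(y)\Big\}.
\]
A function $f$ induces the plan
\[
d\gamma_f=\frac{e^{f(x)-c(x,y)/\eps}}{\int e^{f-c(\cdot,y)/\eps}\,d\mu}\,d\mu\otimes\nu .
\]
If $\varphi$ attains the supremum, then $\gamma_\star=\gamma_\varphi$ is the optimal plan. Its density is $r=e^{\varphi\oplus\psi-c/\eps}$, where $\psi$ is the second potential, and $r$ integrates to one in each variable.

For a probability measure $\lambda$ on the ball of radius $R$, define
\[
F_\lambda(z)=\log\int e^{z\cdot v}\,d\lambda(v).
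\]
The two marginal equations for $r$ show that, after adding a constant to $\varphi$,
\begin{equation}\label{eq:pot}
\varphi=-F_\lambda\circ z\ \text{ for some }\lambda,\qquad|\varphi|\le R,\qquad e^{-4R}\le r\le e^{4R}.
\end{equation}

\subsection{Entropic Gromov--Wasserstein Distance}
The quadratic EGW cost $\GW^\eps(\mu,\nu)$ is the minimum over couplings $\pi$ of
\[
\mathcal E(\pi)=\iint\big(|x-x'|^2-|y-y'|^2\big)^2d\pi\otimes\pi+\eps\KL(\pi\|\mu\otimes\nu).
\]
As in \cite{WG}, we take the marginals to be centered when discussing EGW. Let $\mathsf C_{\mu,\nu}=\E|X-X'|^4+\E|Y-Y'|^4-4\E|X|^2\E|Y|^2$, where $X,X'\sim\mu$ and $Y,Y'\sim\nu$ are independent. By \cite{ZGMS},
\begin{equation}\label{eq:gwdual}
\mathcal E(\pi)=\mathsf C_{\mu,\nu}+\min_{\bA}\Big\{32\|\bA\|_\F^2+\int c_\bA\,d\pi\Big\}+\eps\KL(\pi\|\mu\otimes\nu).
\end{equation}
Hence $\GW^\eps=\mathsf C_{\mu,\nu}+\min\sH$, where $\sH(\bA)=32\|\bA\|_\F^2+\OT^\eps_{c_\bA}(\mu,\nu)$.

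\section{Neural Estimation of EOT Cost and Plan}

\subsection{EOT Neural Estimator}
Let $\phi(u)=(1+e^{-u})^{-1}$. For $z$ in the unit sphere of $\R^D$ and $w\in\R^{D+1}$, put $\phi_w(z)=\phi(w\cdot(z,1))$. The network is
\[
f_\theta=\sum_{i=1}^ka_i\phi_{w_i},\qquad\theta=(a,w).
\]
We take $D=d_x+2$ and write $f_\theta(x)$ for $f_\theta(z(x))$. A mini-batch consists of $b$ points from each dataset, drawn independently with replacement. Its loss is the negative semi-dual objective
\begin{equation}\label{eq:loss}
\ell(f)=-\frac1b\sum_{i=1}^bf(X_i)+\frac1b\sum_{j=1}^b\log\Big(\frac1b\sum_{i=1}^be^{f(X_i)-c(X_i,Y_j)/\eps}\Big).
\end{equation}
We train $\theta$ by the noisy SGD of Section~\ref{sec:comp}, which has two parameters $B$ and $Q$.

The cost estimate $\widehat\OT_c$ is the average of $-\eps\ell(f_\theta)$ over $Q^3$ further mini-batches, clipped to $[-36,36]$. The plan estimate is $\gamma_{\bar f}$. Here $\bar f$ is $f_\theta-f_\theta(X_0)$ clipped to $[-2R,2R]$, and $X_0\sim\mu$ is one held-out observation.

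\subsection{Performance Guarantees}

\begin{theorem}[EOT cost and plan]\label{thm:eot}
There is a universal constant $C_0$ with the following property. Let $3\le k\le n$, $b=k$, $B=e^{C_0/\eps^3}\sqrt{\log k}$ and $Q=\lceil Bn^{C_0/\eps^2}\rceil$. For all dimensions, all $c\in\mathcal C$, and all distributions $\mu$ on $\mathcal X$ and $\nu$ on $\mathcal Y$,
\begin{align}
\E\big|\widehat\OT_c-\OT_c^\eps(\mu,\nu)\big|&\le K\Big(\frac{\log k}k+\frac1{\sqrt n}\Big),\label{eq:cost}\\
\E\,\KL(\gamma_\star\|\gamma_{\bar f})&\le K\Big(\frac{\log k}k+\frac{k\log n}n\Big).\label{eq:plan}
\end{align}
The procedure uses at most $Kn^{C/\eps^2}$ mini-batches, at $O(k^2(d_x+d_y))$ operations each.
\end{theorem}

The choice $k\asymp\sqrt n\log n$ gives the rate $n^{-1/2}$ for the cost and $n^{-1/2}\log^2n$ for the plan. The approximation error is controlled by the next theorem. Define the class of mixtures
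\[
\cF(B,N)=\Big\{\int\alpha(w)\phi_w\,d\g(w):\ \|\alpha\|_{L^1(\g)}\le B,\ \|\alpha\|_{L^2(\g)}\le N\Big\}.
\]

\begin{theorem}[Dimension-free approximation]\label{thm:approx}
Let $R\ge1$, $0<\delta\le1/e$ and $K_R=e^{CR^3}$. For every $D$ and every probability measure $\lambda$ on the ball of radius $R$ in $\R^D$, there is a function
\[
f\in\cF\big(K_R\sqrt{\log(1/\delta)},\ K_R\,\delta^{-CR^2}\big)\quad\text{with}\quad\sup_{|z|=1}|F_\lambda(z)-f(z)|\le K_R\,\delta .
\]
\end{theorem}

All proofs are given in Section~\ref{sec:proofs}.

\begin{remark}[Optimality]
The rate $n^{-1/2}$ for the cost is minimax optimal, since for a point mass $\nu$ the problem is the estimation of a mean.

A dimension-free bound must also be exponential in $1/\eps$. Let $M=\lfloor e^{1/\eps}\rfloor$, and let $\mu$ be uniform on a random half of the coordinate vectors of $\R^{2M}$. Let $\nu$ either equal $\mu$ or be uniform on the other half. The quadratic EOT cost is at most $1$ in the first case and equals $2$ in the second. If $n\le\sqrt M/10$, all observations are distinct with probability at least $0.98$, and given this event the data have the same law in both cases.
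\end{remark}

\section{Neural Estimation of the EGW Alignment Cost and Plan}

\subsection{EGW Neural Estimator}
The objective $\sH$ is nonconvex in general, and then the gradient methods of \cite{RGK} guarantee only stationarity. Following the classical approach to problems with few concave directions \cite{Vav}, we search a subspace of bounded dimension and iterate in its complement.

Let $p^f_{ij}\propto e^{f(X_i)-c(X_i,Y_j)/\eps}$, normalized over $i$, be the softmax weights in \eqref{eq:loss}. After training with the cost $c_\bA$, let $\widehat\bS(\bA)$ be the average of $\frac1{2b}\sum_{i,j}p^{f_\theta}_{ij}X_iY_j^\intercal$ over $Q^3$ mini-batches.

Let $\Sigma_X,\Sigma_Y$ be the empirical second-moment matrices, and put $\vartheta=\eps e^{-4R}/32$. The positive operator $\bA\mapsto\Sigma_X\bA\Sigma_Y$ has trace at most one. Let $V$ be the span of its eigenvectors with eigenvalue above $\vartheta$, so that $\dim V\le1/\vartheta$. Let $P$ and $P^\perp$ be the projections onto $V$ and $V^\perp$.

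For each $\bA_0$ in a $1/k$-net of $V\cap\{\|\bA\|_\F\le1/2\}$, start from $\bA_0$ and repeat
\begin{equation}\label{eq:iter}
\bA\leftarrow\bA_0+P^\perp\widehat\bS(\bA)
\end{equation}
$\lceil\log_2k\rceil$ times. Let $\hat\bA$ minimize $32\|\bA\|_\F^2+\widehat\OT_{c_\bA}$ among the final iterates, and let $\widehat\GW$ be this minimum plus $\mathsf C_{\hat\mu_n,\hat\nu_n}$. There are at most $(2k)^{1/\vartheta+1}$ training runs. We use the parameters of Theorem~\ref{thm:eot}, with $Q$ multiplied by this number and rounded up.

\subsection{Performance Guarantees}
Write $\pi_\bA$ for the population EOT plan with cost $c_\bA$.

\begin{theorem}[EGW cost and plan]\label{thm:egw}
For all dimensions, all $3\le k\le n$, and all centered $\mu$ on $\mathcal X$ and $\nu$ on $\mathcal Y$,
\[
\E\big|\widehat\GW-\GW^\eps(\mu,\nu)\big|+\E\big[\mathcal E(\pi_{\hat\bA})-\GW^\eps(\mu,\nu)\big]\le K\Big(\frac{\log k}k+\frac1{\sqrt n}\Big).
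\]
The number of gradient steps is at most $n^{C(\eps)}$, where $C(\eps)$ depends only on $\eps$. If the EOT estimator is run once more with cost $c_{\hat\bA}$ on an independent sample, its plan satisfies \eqref{eq:plan} with $\gamma_\star=\pi_{\hat\bA}$.
\end{theorem}

Thus the learned plan is close to a coupling that is nearly globally optimal. The plan guarantee of \cite{WG} assumes that an optimal matrix is known.

\section{Computation}\label{sec:comp}

\subsection{Training Algorithm}
Given $B\ge1$ and an integer $Q$, set
\[
\Lambda=50\log Q,\quad J=\lceil3\log_2Q\rceil,\quad\tau_j=2^{J-j}\,\frac{10^5B^2}{k^2\Lambda},\quad T=Q^{C_1},\quad\eta=Q^{-C_2},
\]
where $C_1,C_2$ are universal integers fixed in the proof. Initialize $a\sim N(0,\tau_0I)$ and $w\sim\g$. For $j=0,\dots,J-1$, put $\tau=\tau_j$ and perform $T/\eta$ simultaneous updates
\begin{equation}\label{eq:sgd}
\begin{aligned}
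a&\leftarrow e^{-\eta}\big(a-\eta\nabla_a\ell(f_\theta)\big)+\sqrt{\tau(1-e^{-2\eta})}\,\xi,\\
w&\leftarrow e^{-\eta\tau}\big(w-\eta\nabla_w\ell(f_\theta)\big)+\sqrt{1-e^{-2\eta\tau}}\,\xi'.
\end{aligned}
\end{equation}
Each update uses a fresh mini-batch and fresh standard Gaussian vectors $\xi,\xi'$. It consists of a gradient step, weight decay and noise. The output is the last iterate.

\subsection{Global Convergence}
The analysis applies to any random loss $\ell(f)=\Psi(f(z_1),\dots,f(z_b))$. Here the points $z_l$ on the sphere and the convex function $\Psi$ are random, $\E|\Psi(0)|<\infty$, and
\begin{equation}\label{eq:smooth}
\|\nabla\Psi(u)\|_1\le2,\qquad\|\nabla\Psi(u)-\nabla\Psi(u')\|_1\le\|u-u'\|_\infty .
\end{equation}
The loss \eqref{eq:loss} qualifies, because the softmax Jacobian maps $v$ to $(p_i(v_i-p\cdot v))_i$, whose $\ell_1$ norm is at most $\|v\|_\infty$. Put $L=\E\ell$.

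\begin{theorem}[Global convergence of noisy SGD]\label{thm:sgd}
Let $Q\ge\max\{Q_0,k,b,B,N\}$, where $Q_0$ is universal. Suppose that $f_\star\in\cF(B,N)$ is nearly optimal, in the sense that
\begin{equation}\label{eq:real}
L(f_\theta)+\tfrac14|a|^2\ge L(f_\star)-B^2/k\quad\text{for all }\theta.
\end{equation}
Then the algorithm takes at most $Q^C$ steps, and with probability at least $1-1/Q$ its output satisfies
\begin{equation}\label{eq:opt}
L(f_\theta)+\tfrac12|a|^2\le L(f_\star)+CB^2/k .
\end{equation}
Moreover, there is a Gaussian probability measure $\p$, depending only on $k,B,Q,D$, such that $\PP(\theta\in S)\le e^{2k\Lambda}\p(S)+1/Q$ for every Borel set $S$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We use four classical facts. Below, $\xi,g$ are independent standard Gaussian vectors, $\xi_0\sim N(0,1)$, and $\zeta_t=(\xi-ig)/t$.
\begin{itemize}
\item[(G1)] \emph{Isoperimetry} \cite{BGL}. If $\g(\mathcal K)\ge\PP(\xi_0\le\kappa)$, then $\operatorname{dist}(g,\mathcal K)$ is stochastically dominated by $(\xi_0-\kappa)_+$.
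\item[(G2)] \emph{Hypercontractivity} \cite{BGL}. The operator $\mathsf T_\rho\alpha(w)=\E\alpha(\rho w+\sqrt{1-\rho^2}\,\xi)$ is self-adjoint in $L^2(\g)$, contracts $L^1(\g)$, and satisfies $\|\mathsf T_\rho\alpha\|_2\le\|\alpha\|_{1+\rho^2}$.
\item[(G3)] \emph{Holomorphic hypercontractivity} \cite{Jan}. If $f$ is entire, $p\ge1$ and $t^2\ge ps^2$, then $\|f(\zeta_t)\|_{2p}\le\|f(\zeta_s)\|_2$. The reproducing formula also gives $|f(z)|\le e^{s^2|z|^2/4}\|f(\zeta_s)\|_2$.
\item[(G4)] \emph{Cheeger's inequality} \cite{BL}. If a probability measure $\varrho$ has a log-concave density with respect to $\g$, then $\int|h-\int h\,d\varrho|\,d\varrho\le C\int|\nabla h|\,d\varrho$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:approx}}

\emph{Step 1: a series with a large domain of analyticity.}
Let $Z(u)=\int e^{u\cdot v}d\lambda(v)$ for $u\in\mathbb C^D$, and let $N_0=\lceil e^{12R}\rceil$. Draw $v_1,\dots,v_{N_0}$ independently from $\lambda$, and put $Z_0(u)=N_0^{-1}\sum_le^{u\cdot v_l}$. The mean of $\|(Z-Z_0)(\zeta_{\sqrt R})\|_2^2$ is at most $e^{2R}/N_0$. We may therefore fix the $v_l$ so that
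\begin{equation}\label{eq:fock}
\|(Z-Z_0)(\zeta_{\sqrt R})\|_2\le e^{-5R}.
\end{equation}
Put $W=Z/Z_0-1$. On the unit sphere $Z_0\ge e^{-R}$, so (G3) gives $|W|<1/2$. On the sphere we thus have
\[
F_\lambda=\sum_{p\ge0}G_p,\qquad G_0=\log Z_0,\qquad G_p=(-1)^{p+1}W^p/p\quad(p\ge1).
\]

Fix $p$, put $t^2=64R^3+Rp$, and let $\mathcal T=\{g:\max_l|g\cdot v_l|\le t\}$. Let $\bar v$ be the average of the $v_l$. For $g\in\mathcal T$, the bound $\cos1>1/2$ and Jensen's inequality give
\[
\operatorname{Re}Z_0(\zeta_t)\ge\tfrac12Z_0(\xi/t)\ge\tfrac12e^{\xi\cdot\bar v/t}.
\]
So $G_p$ is holomorphic near the convex tube $\R^D-i\mathcal T/t$, and grows there at most exponentially in the real part. We claim that
\begin{equation}\label{eq:mean}
\E\big[|G_p(\zeta_t)|\one_{\mathcal T}(g)\big]\le4e^{-3Rp}.
\end{equation}
For $p=0$ the left side is at most $3+\E\max_l|\xi\cdot v_l|/t\le4$. For $p\ge1$, Cauchy--Schwarz, (G3) and \eqref{eq:fock} bound it by
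\[
\|(Z-Z_0)(\zeta_t)\|_{2p}^p\,\|2e^{-\xi\cdot\bar v/t}\|_{2p}^p\le\big(e^{-5R}\cdot2e^{pR^2/t^2}\big)^p\le e^{-3Rp}.
\]

\emph{Step 2: the Fourier transform.}
Put $A=4e^{t^2-3Rp}$ and $\kappa=t/(2R)\ge4$, and define
\[
\mathcal K=\{g\in\mathcal T:\E_\xi|G_p(\zeta_t)|\le A\}.
\]
By \eqref{eq:mean}, Markov's inequality and a union bound,
\[
\g(\mathcal K^c)\le e^{-t^2}+N_0e^{-t^2/(2R^2)}\le e^{-\kappa^2}\le\PP(\xi_0>\kappa).
\]
Let $\alpha(g)=e^{|g|^2/2}\,\E_\xi[G_p(\xi/t)e^{-ig\cdot\xi}]$. For $g_1\in\mathcal K$, Cauchy's theorem allows us to replace $\xi$ by $\xi-ig_1$ in this Gaussian integral. After the shift, $e^{-\xi\cdot\xi/2-ig\cdot\xi}$ has modulus $e^{-|\xi|^2/2+|g_1|^2/2-g\cdot g_1}$. Hence $|\alpha(g)|\le Ae^{|g-g_1|^2/2}$. Optimizing over $g_1$ gives
\[
|\alpha(g)|\le Ae^{\operatorname{dist}(g,\mathcal K)^2/2}.
\]
For integers $m\ge0$, let $\alpha_m$ be the restriction of $\alpha$ to $\{m\le\kappa\operatorname{dist}(g,\mathcal K)<m+1\}$. In the integral
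\[
\int_{m/\kappa}^\infty e^{s^2/2}\,\frac{e^{-(s+\kappa)^2/2}}{\sqrt{2\pi}}\,ds\le e^{-m}
\]
the quadratic terms cancel. By (G1) we obtain
\begin{equation}\label{eq:shell}
\|\alpha_m\|_1\le2Ae^{-m},\qquad\|\alpha_m\|_\infty\le Ae^{(m+1)^2/(2\kappa^2)}.
\end{equation}
In particular $\alpha\in L^1(\g)$. Fourier inversion for $G_p(z)e^{-t^2|z|^2/2}$ now gives
\[
G_p(z)=e^{t^2/2}\sum_m\E[\alpha_m(g)e^{itg\cdot z}],\qquad|z|=1.
\]

\emph{Step 3: control of the $L^2$ norms.}
Put $t_{pm}^2=t^2+m/2$, $\rho=t/t_{pm}$ and $\beta_{pm}=e^{t_{pm}^2/2}\mathsf T_\rho\alpha_m$. For $|z|=1$, the operator $\mathsf T_\rho$ maps $e^{t_{pm}^2/2+it_{pm}g\cdot z}$ to $e^{t^2/2+itg\cdot z}$. By self-adjointness,
\begin{equation}\label{eq:rep}
F_\lambda(z)=\sum_{p,m\ge0}\E\big[\beta_{pm}(g)e^{it_{pm}g\cdot z}\big],\qquad|z|=1 .
\end{equation}
Since $\rho^2/\kappa^2=4R^2/t_{pm}^2\le8R^2/(m+1)$, (G2) and \eqref{eq:shell} yield
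\[
\|\mathsf T_\rho\alpha_m\|_2\le\big(\|\alpha_m\|_1\|\alpha_m\|_\infty^{\rho^2}\big)^{1/(1+\rho^2)}\le2Ae^{4R^2(m+1)}.
\]
With $K_0=8e^{128R^3}$, it follows that
\begin{equation}\label{eq:beta}
e^{t_{pm}^2/2}\|\beta_{pm}\|_1\le K_0e^{-(p+m)/2},\qquad e^{t_{pm}^2/2}\|\beta_{pm}\|_2\le K_0e^{5R^2(m+1)}.
\end{equation}

\emph{Step 4: from waves to sigmoids.}
Let $\Theta=\log(1/\delta)$. Dropping the terms of \eqref{eq:rep} with $p+m>4\Theta$ costs at most $CK_0\delta$. Let $M=16R\sqrt\Theta$, and let $\chi$ be the convolution of $\one_{[-M,M]}$ with the standard normal density. In each remaining term, with $s=t_{pm}$, replace $e^{isu}$ by $q(u)=e^{isu}\chi(u)$. We have
\[
\E(1-\chi(g\cdot z))^2\le\PP(\sqrt2|\xi_0|>M)\le e^{-64R^2\Theta}.
\]
By Cauchy--Schwarz and \eqref{eq:beta}, these replacements also cost at most $CK_0\delta$.

The function $q$ is entire and decays rapidly on horizontal strips. It satisfies
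\[
q(u)=\int\omega(y)\phi(u-y)\,dy,\qquad\omega(y)=\frac{q(y+i\pi)-q(y-i\pi)}{2\pi i}.
\]
Indeed, $\widehat{\phi'}(\sigma)=\pi\sigma/\sinh(\pi\sigma)$ and $\hat\omega(\sigma)=i\hat q(\sigma)\sinh(\pi\sigma)/\pi$. So the two sides have the same derivative, and both vanish at $-\infty$.

We have $|\omega|\le Ce^{\pi s}\chi\le Ce^{s^2/2}\chi$. Also, $\chi(y)dy$ is a mixture, of total mass $2M$, of normal laws with means in $[-M,M]$. Hence the density of $\omega(y)dy$ with respect to $\g$ has $L^1$ norm at most $CMe^{s^2/2}$ and $L^2$ norm at most $CMe^{s^2/2+M^2/2}$.

Use $(g,-y)$ as the weight vector of a neuron, sum over $p+m\le4\Theta$, and take real parts. By \eqref{eq:beta}, the resulting coefficient has $L^1$ norm at most $CMK_0$ and $L^2$ norm at most $K_0e^{CR^2\Theta}$. \qed

\subsection{Proof of Theorem \ref{thm:sgd}}

For large $Q_0$ we have $\Lambda\le Q$, $\tau_0\ge B^2$, and $Q^{-3}\le\tau_j\le Q^6$ for $0\le j\le J$. At temperature $\tau$, define
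\[
s=a/\sqrt\tau,\qquad\Phi=\frac{L(f_\theta)-L(f_\star)}\tau,\qquad U=\Phi+\frac{|s|^2}2,
\]
and put $\p_\tau=N(0,\tau I_k)\otimes\g$ and $\m=e^{-\Phi}\p_\tau$. We do not normalize $\m$. By \eqref{eq:real}, $\Phi\ge-|s|^2/4-10^{-5}k\Lambda$. Therefore, pointwise for the densities,
\begin{equation}\label{eq:dom}
\m\le e^{k\Lambda}\p_{2\tau}.
\end{equation}
We first study the diffusion
\begin{equation}\label{eq:sde}
d\theta=-\nabla\big(L(f_\theta)+\tfrac12|a|^2+\tfrac\tau2|w|^2\big)dt+\sqrt{2\tau}\,d\mathsf W_t ,
\end{equation}
where $\mathsf W$ is a Brownian motion. Its drift is locally Lipschitz with linear growth,  and its semigroup $P_t$ is symmetric in $L^2(\m)$.

Call $h$ \emph{admissible} if $0\le h\le e^{k\Lambda}$ and $\int h\,d\m\le1$. The semigroup preserves admissibility. Let $\bar h(w)$ be the conditional mean of $h$ given $w$ under $\m$, and put
\[
u=k+22B\sqrt{\Lambda/\tau},\qquad\mathcal G=\{w:\min_sU(s,w)\le u\}.
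\]
The main lemma says that nearly stationary laws concentrate on $\mathcal G$.

\begin{lemma}\label{lem:key}
Every admissible $h\in W^{1,1}_{\rm loc}$ satisfies
\[
\int|h-\bar h\one_{\mathcal G}|\,d\m\le Q^C\int|\nabla h|\,d\m+Q^{-4}.
\]
\end{lemma}

\begin{proof}
Work in the coordinates $(s,w)$, and put $I=\int|\nabla_{s,w}h|\,d\m\le Q^3\int|\nabla h|\,d\m$. By \eqref{eq:smooth}, $\Phi$ is convex in $s$, $|\partial_{s_i}\Phi|\le2/\sqrt\tau\le Q^2$, and $\partial_{s_i}\Phi$ is $1$-Lipschitz in $s_i$.

Let $\Phi_i$ be $\Phi$ with $s_i$ set to zero. It does not depend on $w_i$. Write $w_{-i}$ for the other inner weights, and put
\[
Z(w)=\int e^{-\Phi}d\g(s),\qquad Z_i(w_{-i})=\int e^{-\Phi_i}d\g(s).
\]

\emph{Step 1: an inactive neuron moves freely.}
Applying (G4) for fixed $w$ gives
\begin{equation}\label{eq:fibre}
\int|h-\bar h|\,d\m\le CI .
\end{equation}
On the slab $S_i=\{|s_i|\le Q^{-2}\}$ we have $|\Phi-\Phi_i|\le1$. For fixed $w_{-i}$, the function $\one_{S_i}e^{-\Phi_i}$ is log-concave jointly in $(s,w_i)$. So (G4) provides a function $h_i(w_{-i})\ge0$ with $\int_{S_i}|h-h_i|\,d\m\le CI$. Combine this with \eqref{eq:fibre} and integrate over $s\in S_i$. The result is
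\begin{equation}\label{eq:free}
\int|\bar h-h_i|\,Z_i\,d\g(w)\le I':=CQ^2I .
\end{equation}

\emph{Step 2: a poor network can use another neuron.}
Let $\mathcal B_i=\{w:\min_{s:\,s_i=0}U>u\}$. Membership depends only on $w_{-i}$, and $\mathcal G^c\subset\mathcal B_i$. Fix such a $w_{-i}$. Let $\langle\cdot\rangle$ denote the average over $\{s_i=0\}$ with density proportional to $e^{-U}$. With $L'$ the derivative of $L$, put
\[
\Gamma(w_i)=\tau^{-1/2}\big\langle L'(f_\theta)[\phi_{w_i}]\big\rangle,\qquad\text{so that }|\Gamma|\le Q^2 .
\]
Convexity of $L$ gives $\Phi\le s\cdot\nabla_s\Phi-\tau^{-1}L'(f_\theta)[f_\star]$. Integration by parts gives $\langle s\cdot\nabla_sU\rangle=k-1$. If $\alpha$ is the coefficient of $f_\star$, then
\[
u<\langle U\rangle\le k+\tau^{-1/2}\int|\alpha\Gamma|\,d\g .
\]
Thus $\int|\alpha\Gamma|\,d\g>22B\sqrt\Lambda$. The set $\{|\Gamma|\le11\sqrt\Lambda\}$ contributes at most $11B\sqrt\Lambda$. Since $\|\alpha\|_2\le Q$, Cauchy--Schwarz yields
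\[
\g\big(|\Gamma|>11\sqrt\Lambda\big)\ge Q^{-6}.
\]
On this set, smoothness in $s_i$ and Jensen's inequality give
\[
\frac Z{Z_i}=\int\big\langle e^{\Phi_i-\Phi}\big\rangle\,d\g(s_i)\ge\int e^{-s_i\Gamma-s_i^2/2}d\g(s_i)=\frac{e^{\Gamma^2/4}}{\sqrt2}\ge e^{30\Lambda}.
\]
Recall that $h_iZ_i$ does not depend on $w_i$, and that $\int\bar hZ\,d\g\le1$. By \eqref{eq:free},
\[
Q^{-6}\int_{\mathcal B_i}h_iZ_i\,d\g\le\int_{\mathcal B_i\cap\{|\Gamma|>11\sqrt\Lambda\}}h_iZ_i\,d\g\le I'+e^{-30\Lambda}.
\]
A second use of \eqref{eq:free} gives
\begin{equation}\label{eq:birth}
\int_{\mathcal G^c}\bar hZ_i\,d\g\le2Q^6(I'+e^{-30\Lambda}).
\end{equation}

\emph{Step 3: some neuron can be made inactive.}
Let $\mathcal R=\{w:Z>e^{26\Lambda}Z_i\text{ for all }i\}$. By \eqref{eq:birth},
\begin{equation}\label{eq:death}
\int_{\mathcal G^c\setminus\mathcal R}\bar hZ\,d\g\le2kQ^6e^{26\Lambda}(I'+e^{-30\Lambda}).
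\end{equation}
Now fix $w\in\mathcal R$, and let $q_i$ be the conditional density of $s_i$ under $\m$. Then $q_i(0)\le Z_i/Z\le e^{-26\Lambda}$. As a function of $s_i$, $U$ satisfies $U(0)+U(2t)\le2U(t)+2t^2$. Cauchy--Schwarz therefore gives $q_i(t)\le e^{t^2}\sqrt{q_i(0)q_i(2t)}$, and then
\[
\int_{t^2\le12\Lambda}q_i(t)\,dt\le(12\Lambda)^{1/4}e^{12\Lambda-13\Lambda}\le\frac1{2k}.
\]
So with conditional probability at least $1/2$, every $s_i^2$ exceeds $12\Lambda$. By \eqref{eq:dom},
\[
Z(w)\le2e^{k\Lambda}\,\PP(2\xi_0^2>12\Lambda)^k\le2e^{-2k\Lambda}.
\]
Hence $\int_{\mathcal R}\bar hZ\,d\g\le2e^{-k\Lambda}$. Add this to \eqref{eq:fibre} and \eqref{eq:death}, and use $e^\Lambda=Q^{50}$.
\end{proof}

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:relax}
If $h$ is admissible and $T>0$, there is $t>0$ with
\[
\int|P_Th-P_th|\,d\m\le Q^{-4},\qquad\int|\nabla P_th|\,d\m\le Q^7T^{-1/2}.
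\]
\end{lemma}

\begin{lemma}\label{lem:disc}
Run \eqref{eq:sde} from $\p_{\tau_0}$ for time $T=Q^{C_1}$ at each of the temperatures $\tau_0,\dots,\tau_{J-1}$. If $C_2$ is large enough in terms of $C_1$ alone, the final law is within $Q^{-3}$ of that of \eqref{eq:sgd} in total variation.
\end{lemma}

Fix $C_1$ so large that, for the function $P_th$ of Lemma~\ref{lem:relax}, the bound of Lemma~\ref{lem:key} is at most $2Q^{-4}$. From now on a subscript $j$ refers to the temperature $\tau_j$. Let $\varrho_j$ be the law of the diffusion after $j$ stages. We construct functions $h^{(j)}\ge0$ such that
\begin{equation}\label{eq:ind}
\begin{gathered}
\int h^{(j)}d\m_j\le1,\qquad\|\varrho_j-h^{(j)}\m_j\|_{\mathsf{TV}}\le4jQ^{-4},\\
H_j:=\log\int(h^{(j)})^{3/2}d\m_j\le k\Lambda/4 .
\end{gathered}
\end{equation}

Start from $h^{(0)}=e^{\Phi}$ at temperature $\tau_0$. Since $\tau_0\ge B^2\ge1$, we have $\Phi\le2\|s\|_1+2$. This gives $H_0\le3k$.

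Given $h^{(j)}$, the function $h=\min\{h^{(j)},e^{k\Lambda}\}$ is admissible. The truncation removes mass at most $e^{H_j-k\Lambda/2}\le Q^{-4}$. Take $t$ from Lemma~\ref{lem:relax}, and define
\[
h^{(j+1)}=\overline{P_th}\;\one_{\mathcal G_j}\,\frac{d\m_j}{d\m_{j+1}},\qquad\text{where}\quad\frac{d\m_j}{d\m_{j+1}}=2^{-k/2}e^{U_j}.
\]
Lemmas~\ref{lem:key} and~\ref{lem:relax} give the first two properties in \eqref{eq:ind}.

For the third, note that a convex function $V$ on $\R^k$ with $V(0)=0$ satisfies
\[
\int e^{-V(s)/2}ds\le\int e^{-V(s/2)}ds=2^k\int e^{-V(s)}ds .
\]
Apply this to $U_j-\min_sU_j$, centered at its minimizer. For $w\in\mathcal G_j$, the conditional mean of $e^{U_j/2}$ under $\m_j$ is then at most $2^ke^{u_j/2}$. Both $P_t$ and conditional averaging contract $L^{3/2}(\m_j)$. Hence $H_{j+1}\le H_j+k+u_j/2$. Since $u_j=k+22\cdot10^{-5/2}\,2^{(j-J)/2}k\Lambda$, summing gives
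\[
H_{j+1}\le3k+1.5\,kJ+0.09\,k\Lambda\le k\Lambda/4 .
\]
This completes the induction.

Truncate $h^{(J)}$ once more and apply Lemma~\ref{lem:disc}. The output of \eqref{eq:sgd} then satisfies
\[
\PP(\theta\in S)\le e^{k\Lambda}\m_J(S)+Q^{-2}\quad\text{for every }S.
\]
With \eqref{eq:dom}, this proves the last claim of the theorem for $\p=\p_{2\tau_J}$. Also,
\[
\int e^{U_J/2}d\m_J=2^{k/2}\int d\m_{J-1}\le e^{2k\Lambda}.
\]
So $\PP(U_J>8k\Lambda)\le e^{-k\Lambda}+Q^{-2}\le1/Q$. This is \eqref{eq:opt}, because $k\Lambda\tau_J=10^5B^2/k$. \qed

\subsection{Proof of Theorem \ref{thm:eot}}

We compare functions up to additive constants through
\[
\sd_\mu(f,f')=\iint1\wedge\big((f-f')(x)-(f-f')(x')\big)^2d\mu(x)\,d\mu(x').
\]
The square root of $\sd_\mu$ satisfies the triangle inequality.

\begin{lemma}[Training error]\label{lem:train}
Let $b,B$ be as in Theorem~\ref{thm:eot}, and let $Q$ be at least as large as it is there. Suppose the mini-batches are drawn from an arbitrary pair $(\mu,\nu)$, with potential $\varphi$ and plan $\gamma_\star$. With probability at least $1-C/Q$,
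\[
\big|\widehat\OT_c-\OT_c^\eps(\mu,\nu)\big|+\sd_\mu(f_\theta,\varphi)+\Big\|\widehat\bS-\frac12\int xy^\intercal d\gamma_\star\Big\|_\F^2\le K\,\frac{\log k}k .
\]
\end{lemma}

\begin{proof}
Write $Y=Y_1$ and $p^f=(p^f_{i1})_i$. Let $\gamma_{f,b}$ be the law of $(X_i,Y)$ when $i$ is drawn from $p^f$.

\emph{Mini-batch bias.}
Put $\bar r=b^{-1}\sum_ir(X_i,Y)$. Given $Y$, it has mean one and variance at most $e^{4R}/b$. We have $L(\varphi)=-\OT^\eps_c/\eps+\E\log\bar r$. Since $0\le t-1-\log t\le(t-1)^2/t$,
\begin{equation}\label{eq:bias}
|L(\varphi)+\OT_c^\eps/\eps|\le e^{8R}/b .
\end{equation}
Next we use the standard computation for self-normalized importance sampling \cite{APSS}. For $|h|\le1$, put $\bar s=b^{-1}\sum_i(rh)(X_i,Y)$. Then $|\bar s|\le\bar r$ and
\[
\bar s/\bar r-\bar s=(\bar s/\bar r)(1-\bar r)^2+\bar s(1-\bar r).
\]
Taking expectations gives
\begin{equation}\label{eq:tv}
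\|\gamma_{\varphi,b}-\gamma_\star\|_{\mathsf{TV}}\le2e^{4R}/b .
\end{equation}

\emph{Near optimality.}
Let $\mathsf K(f)=\E\KL(p^\varphi\|p^f)$. Substituting the softmax weights shows that
\[
L(f)-L(\varphi)=\mathsf K(f)+\int(f-\varphi)(x)\,d(\gamma_{\varphi,b}-\gamma_\star).
\]
We have $\|f_\theta-\varphi\|_\infty\le\sqrt k|a|+R$ and $b=k$. So for $f=f_\theta$, \eqref{eq:tv} bounds the last integral in absolute value by $|a|^2/4+K/k$.

Apply Theorem~\ref{thm:approx} to \eqref{eq:pot} with $\delta=1/k$. For large $C_0$ it gives $f_\star\in\cF(B,Q)$ with $|L(f_\star)-L(\varphi)|\le K/k$. These constants $K$ do not depend on $C_0$. Increasing $C_0$ if needed, we obtain
\[
L(f_\theta)+\tfrac14|a|^2\ge L(f_\star)+\mathsf K(f_\theta)-B^2/k\quad\text{for all }\theta .
\]
Thus \eqref{eq:real} holds. By Theorem~\ref{thm:sgd} and \eqref{eq:bias}, with probability at least $1-1/Q$,
\[
\mathsf K(f_\theta)+|a|^2+|L(f_\theta)+\OT^\eps_c/\eps|\le CB^2/k .
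\]

\emph{Conclusion.}
On this event $|\ell(f_\theta)|\le CB$. By Chebyshev's inequality, outside an event of probability $C/Q$, the two averages over $Q^3$ mini-batches are within $B/k$ of their means. This proves the claim for $\widehat\OT_c$. The mean of $\widehat\bS$ is $\frac12\int xy^\intercal d\gamma_{f_\theta,b}$. Its claim follows from \eqref{eq:tv} and Pinsker's inequality, $\|\gamma_{f,b}-\gamma_{\varphi,b}\|_{\mathsf{TV}}^2\le2\mathsf K(f)$.

Finally, put $s_i=\log(p^f_i/p_i^\varphi)$. We have $p_i^\varphi\ge e^{-8R}/b$ and $s_1-s_2=(f-\varphi)(X_1)-(f-\varphi)(X_2)$. Comparing KL divergence with squared Hellinger distance,
\[
\mathsf K(f)\ge\E\sum_ip_i^\varphi(1-e^{s_i/2})^2\ge\frac{e^{-8R}}C\,\E[1\wedge s_1^2]\ge\frac{e^{-8R}}{4C}\,\sd_\mu(f,\varphi).\qedhere
\]
\end{proof}

\begin{lemma}[Estimation error]\label{lem:stat}
We have $\E\sup_{c\in\mathcal C}|\OT_c^\eps(\hat\mu_n,\hat\nu_n)-\OT_c^\eps(\mu,\nu)|\le K/\sqrt n$. For fixed $c$, the empirical potential $\hat\varphi$ satisfies $\E\,\sd_{\hat\mu_n}(\hat\varphi,\varphi)\le K/n$.
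\end{lemma}

\begin{proof}
In the semi-dual formula over the second potential, the first marginal enters only through the integral of $-\eps F_\lambda\circ z$ plus a constant. Replacing $\mu$ by $\hat\mu_n$ therefore changes the cost by at most $\eps\sup_\lambda|\int F_\lambda\circ z\,d(\hat\mu_n-\mu)|$.

Symmetrize, and apply the contraction principle to the logarithm. Then pass from the mixtures $\int(e^{z\cdot v}-1)\,d\lambda$ to their extreme points, and apply contraction to the exponential. What remains is the class of linear functions of norm at most $R$. The expected supremum is thus at most $CRe^{2R}/\sqrt n$. The same argument handles $\nu$.

The second claim follows the argument of \cite{RS}. Let $\hat r$ be the empirical optimal density, and take integrals and norms with respect to $\hat\mu_n\otimes\hat\nu_n$. We can write $\Delta:=\log(\hat r/r)=\Delta_1(x)+\Delta_2(y)$, where $\Delta_1$ is $\hat\varphi-\varphi$ minus its mean. Put $e_1=1-\int r\,d\hat\nu_n$ and $e_2=1-\int r\,d\hat\mu_n$. By \eqref{eq:pot} and the marginal equations for $\hat r$,
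\[
e^{-4R}\|\Delta\|^2\le\int\Delta(\hat r-r)=\int\Delta(1-r)\le\|\Delta\|\big(\|e_1\|^2+\|e_2\|^2\big)^{1/2}.
\]
Now $\E\|e_i\|^2\le e^{4R}/n$, and $\sd_{\hat\mu_n}(\hat\varphi,\varphi)\le2\|\Delta_1\|^2\le2\|\Delta\|^2$.
\end{proof}

Apply Lemma~\ref{lem:train} to $(\hat\mu_n,\hat\nu_n)$, conditionally on the data. Together with Lemma~\ref{lem:stat}, this gives \eqref{eq:cost} and
\begin{equation}\label{eq:insample}
\E\,\sd_{\hat\mu_n}(f_\theta,\varphi)\le K\log k/k .
\end{equation}

To pass to $\sd_\mu$ we use a max-information argument \cite{Dwork}. Put $\sigma=72k\Lambda/n$, and consider the data-dependent set
\[
S=\big\{\theta:\ \sd_\mu(f_\theta,\varphi)>\max\{\sigma,\ 4\sd_{\hat\mu_n}(f_\theta,\varphi)\}\big\}.
\]
For fixed $\theta$, the quantity $\frac n{n-1}\sd_{\hat\mu_n}$ is a U-statistic with kernel in $[0,1]$ and mean $\sd_\mu$. It obeys the Chernoff bound for $\lfloor n/2\rfloor$ independent terms \cite{Hoe}. Hence a fixed $\theta$ lies in $S$ with probability at most $e^{-n\sigma/24}=e^{-3k\Lambda}$.

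The measure $\p$ in Theorem~\ref{thm:sgd} does not depend on the data. By Fubini's theorem, the trained parameter lies in $S$ with probability at most $e^{-k\Lambda}+1/Q$. With \eqref{eq:insample},
\begin{equation}\label{eq:outsample}
\E\,\sd_\mu(f_\theta,\varphi)\le K\Big(\frac{\log k}k+\frac{k\log n}n\Big).
\end{equation}

Let $\Delta=\bar f-\varphi+\varphi(X_0)$. The function $\varphi-\varphi(X_0)$ takes values in the clipping interval. So $|\Delta|\le4R$ and $\E_{X_0}\int\Delta^2d\mu\le16R^2\sd_\mu(f_\theta,\varphi)$. Moreover,
\begin{align*}
\KL(\gamma_\star\|\gamma_{\bar f})&=\int\log\Big(\int e^\Delta r\,d\mu\Big)d\nu-\int\Delta\,d\mu\\
&\le\int(e^\Delta-1-\Delta)\,d\mu\le e^{4R}\int\Delta^2d\mu .
\end{align*}
Now \eqref{eq:outsample} gives \eqref{eq:plan}. The number of mini-batches is at most $Q^C\le Kn^{C/\eps^2}$. \qed

\subsection{Proof of Theorem \ref{thm:egw}}

Condition on the data. Let $\hat\sH$ be the empirical version of $\sH$, let $r_\bA$ be the empirical optimal density for $c_\bA$, and put $\bS(\bA)=\frac12\int xy^\intercal r_\bA\,d\hat\mu_n\otimes\hat\nu_n$. Let $\bA_\star$ minimize $\hat\sH$. Inserting the plan of $\bA_\star$ into the problem with cost $c_\bA$ gives
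\[
\hat\sH(\bA)-\hat\sH(\bA_\star)\le32\|\bA-\bS(\bA_\star)\|_\F^2-32\|\bA_\star-\bS(\bA_\star)\|_\F^2 .
\]
Hence $\bA_\star=\bS(\bA_\star)$, $\|\bA_\star\|_\F\le1/2$, and
\begin{equation}\label{eq:quad}
\hat\sH(\bA)\le\min\hat\sH+32\|\bA-\bA_\star\|_\F^2 .
\end{equation}
The same norm bound holds for minimizers of $\sH$. All iterates of \eqref{eq:iter} have norm at most one.

Let $\bA,\bA'$ have norm at most one. Their plans have the same marginals, so by \eqref{eq:pot}, in $L^2(\hat\mu_n\otimes\hat\nu_n)$,
\[
e^{-4R}\|r_\bA-r_{\bA'}\|^2\le\int(r_\bA-r_{\bA'})\log\frac{r_\bA}{r_{\bA'}}=\frac1\eps\int(c_{\bA'}-c_\bA)(r_\bA-r_{\bA'}).
\]
Thus $\|r_\bA-r_{\bA'}\|\le\vartheta^{-1}\|x^\intercal(\bA-\bA')y\|$. For any matrix $\mathbf B$ we have $\|x^\intercal\mathbf By\|\le\|P\mathbf B\|_\F+\sqrt\vartheta\|P^\perp\mathbf B\|_\F$. Using this twice,
\[
\|P^\perp(\bS(\bA)-\bS(\bA'))\|_\F\le\tfrac12\|P^\perp(\bA-\bA')\|_\F+\tfrac1{2\sqrt\vartheta}\|P(\bA-\bA')\|_\F .
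\]

With probability at least $1-C/n$, the conclusion of Lemma~\ref{lem:train} holds in every training run. Take the net point $\bA_0$ within $1/k$ of $P\bA_\star$. Each step of \eqref{eq:iter} halves $\|P^\perp(\bA-\bA_\star)\|_\F$, up to an additive error $K\sqrt{\log k/k}$. By \eqref{eq:quad}, the final iterate minimizes $\hat\sH$ up to $K\log k/k$.

All estimated values are accurate to $K\log k/k$. So both $\hat\sH(\hat\bA)$ and its estimate are within $K\log k/k$ of $\min\hat\sH$. On the exceptional event all these quantities are bounded by $C$.

Lemma~\ref{lem:stat} transfers these bounds from $\hat\sH$ to $\sH$. Also, $\E|\mathsf C_{\hat\mu_n,\hat\nu_n}-\mathsf C_{\mu,\nu}|\le C/\sqrt n$, since the estimate consists of V-statistics with bounded kernels. Finally, \eqref{eq:gwdual} gives $\mathcal E(\pi_{\hat\bA})\le\mathsf C_{\mu,\nu}+\sH(\hat\bA)$. This proves the error bound. The step count follows from the choice of $Q$. The last assertion is Theorem~\ref{thm:eot}, applied conditionally on $\hat\bA$. \qed

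\section{Concluding Remarks and Outlook}

At fixed regularization and bounded radius, neural estimation of quadratic EOT and EGW has no curse of dimensionality in the sample size, the width, or the number of gradient steps. No regularity of the marginals and no optimization oracle is needed.

Several questions remain. Dimension-free constants must be exponential in $1/\eps$, but we do not know whether $\eps^{-3}$ can be reduced to $\eps^{-1}$. The exponent of the running time depends on $\eps$, and for EGW it is exponential in $1/\eps$. Our proof credits inactive neurons only with random search, and an analysis of their drift might give much better bounds. Finally, we use bounded activations and injected noise. The arguments do not cover ReLU networks trained by Adam, as in the experiments of \cite{WG}.

\appendix
\section{Proofs of Technical Lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:relax}}
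Put $\Sigma=k\Lambda\le Q^2$. By \eqref{eq:dom}, $\m$ has mass at most $e^\Sigma$. By Jensen's inequality, the entropy $\int P_th\log P_th\,d\m$ lies in $[-1-\Sigma,\Sigma]$. It decreases at the rate $\tau\int|\nabla P_th|^2/P_th\,d\m$. Hence some $t\in[(1-Q^{-7})T,T]$ satisfies
\[
\int\frac{|\nabla P_th|^2}{P_th}\,d\m\le\frac{3\Sigma Q^7}{\tau T}\le\frac{3Q^{12}}T .
\]
Cauchy--Schwarz gives the gradient bound.

For $|g|\le1$, let $\psi(t)=\int g\,P_th\,d\m$. By the spectral theorem, $\psi$ is holomorphic in $\operatorname{Re}t>0$ and bounded there by $\|g\|_2\|h\|_2\le e^\Sigma$. On the positive axis it is bounded by one. The three-lines theorem, in the variable $\log t$, gives $|\psi(t)|\le e^{2\Sigma|\arg t|/\pi}$. Cauchy's estimate on discs of radius $1/\Sigma$ in that variable yields $|t\psi'(t)|\le e\Sigma$ for real $t>0$. Taking the supremum over $g$,
\[
\int|P_Th-P_th|\,d\m\le e\Sigma\log(T/t)\le Q^{-4}.
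\]
\qed

\subsection{Proof of Lemma \ref{lem:disc}}
Write $\mathsf P$ for quantities bounded by a power of $Q$ that depends only on $C_1$. With $\bar z_l=(z_l,1)$,
\[
\partial_{a_i}\ell=\sum_l\partial_l\Psi\;\phi(w_i\cdot\bar z_l),\qquad\nabla_{w_i}\ell=a_i\sum_l\partial_l\Psi\;\phi'(w_i\cdot\bar z_l)\,\bar z_l .
\]
Thus $|\partial_{a_i}\ell|\le2$, $|\nabla_{w_i}\ell|\le|a_i|$, and
\begin{equation}\label{eq:lip}
|\nabla\ell(\theta)-\nabla\ell(\theta')|\le\mathsf P\,(1+|a|+|a'|)^2\Big(|a-a'|+\sum_{i,l}|(w_i-w_i')\cdot\bar z_l|\Big).
\end{equation}
In each process below, $a_i$ differs by at most $2JT$ from a centered Gaussian variable of variance at most $\tau_0$. So all the moments of $|a|$ that we need are at most $\mathsf P$.

\emph{Mini-batch noise.}
As in \cite{DNR}, we compare \eqref{eq:sgd} with the chain that uses $\nabla L$ in place of $\nabla\ell$. Given $\theta$, after whitening, the two transition laws are $\E N(v,I)$ and $N(0,I)$. Here $\E v=0$ and
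\[
|v|^2\le\frac\eta{2\tau}|\nabla\ell-\nabla L|^2\le\sigma:=\eta\mathsf P(1+|a|^2).
\]
Let $v'$ be an independent copy of $v$. The KL divergence of the transitions is at most $\log(1+\chi^2)=\log\E e^{v\cdot v'}$, which is at most $\sigma^2/2$ by Hoeffding's lemma. Summing over the $JT/\eta$ steps bounds the divergence of the two chains by $\eta\mathsf P$.

\emph{Time discretization.}
Let $\mathbf D$ act as $1$ on $a$ and as $\tau$ on $w$, and let $t'$ be the last grid time before $t$. The chain that uses $\nabla L$ is the restriction to the grid of
\[
d\theta_t=-\mathbf D\theta_t\,dt-e^{-(t-t')\mathbf D}\nabla L(\theta_{t'})\,dt+\sqrt{2\tau}\,d\mathsf W_t .
\]
For fixed $\bar z$, each $w_i\cdot\bar z$ is a scalar Ornstein--Uhlenbeck process with an added drift of size at most $2|a_{i,t'}|$. Its $L^4$ norm is therefore at most $\mathsf P$. Its increment over $[t',t]$, like that of $a$, has $L^4$ norm at most $\mathsf P\sqrt\eta$. None of these bounds involves $D$.

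By Girsanov's theorem, as in \cite{Dal}, the KL divergence of this process from \eqref{eq:sde} is at most
\[
\int_0^{JT}\frac1{4\tau}\,\E\big|\nabla L(\theta_t)-e^{-(t-t')\mathbf D}\nabla L(\theta_{t'})\big|^2dt\le\eta\mathsf P .
\]
The last inequality follows by averaging \eqref{eq:lip} over an independent mini-batch and applying Cauchy--Schwarz. Pinsker's inequality, applied to both comparisons, bounds the total variation distance by $\mathsf P\sqrt\eta$. This is at most $Q^{-3}$ when $C_2$ is large. \qed

\end{document}
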